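\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hf}{\widehat{f}}
\let\emptyset\varnothing
\let\eps\varepsilon

\begin{document}

\title{On odd-cycle-intersecting families of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D05; Secondary 05C35, 60C05}

\begin{abstract}
A family of graphs on $n$ labelled vertices is \emph{odd-cycle-intersecting} if every two of its members share an odd cycle. Ellis, Filmus and Friedgut proved that such a family has $p$-biased measure at most $p^3$ when $p \le 1/2$. They conjectured that this remains true up to $p = 3/4$, but Keller and Lifshitz showed that it is false for every fixed $p>1/2$. We find the correct range up to a constant factor: the bound holds, with the same extremal families, for all $p \le 1/2 + c/\sqrt{n}$, and it fails at $p = 1/2 + 3/\sqrt{n}$.
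\end{abstract}
\maketitle

\section{Introduction}
A family of graphs on the vertex set $[n] = \{1,2,\dots,n\}$ is called \emph{triangle-intersecting} if every two of its members have a triangle in common, and \emph{odd-cycle-intersecting} if they have an odd cycle in common. The simplest example of either kind is a \emph{triangle star}, which consists of all the graphs containing one fixed triangle. Simonovits and S\'os conjectured in 1976 that no triangle-intersecting family is larger than a triangle star. Chung, Graham, Frankl and Shearer~\cite{CGFS} came within a factor of two, and Ellis, Filmus and Friedgut~\cite{EFF} proved the conjecture in the following strong form. Here, $\mu_p(\A)$ is the probability that the random graph $G(n,p)$ belongs to $\A$.

\begin{theorem}
\label{thm:eff}
Let $n \ge 3$ and $0 < p \le 1/2$. If $\A$ is an odd-cycle-intersecting family of graphs on $[n]$, then $\mu_p(\A) \le p^3$, with equality if and only if $\A$ is a triangle star.
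\end{theorem}

How much larger can $p$ be? By Mantel's theorem, the graphs of edge density a little above $3/4$ form a triangle-intersecting family, and Ellis, Filmus and Friedgut conjectured that their bound is valid for all $p \le 3/4$. This was refuted by Keller and Lifshitz~\cite{KL}, who constructed triangle-intersecting families of measure $1-o(1)$ for every fixed $p > 1/2$. So Theorem~\ref{thm:eff} breaks down at some $p = 1/2 + o(1)$, and the problem that remains is to say where.

There is a real obstacle at $1/2$. The proof in~\cite{EFF} couples two copies of $G(n,p)$ so that they are disjoint outside a random cut, and no such coupling exists when $p>1/2$. One can use signed couplings instead, but the resulting operators have eigenvalues of size about $(p/(1-p))^{|K|}2^{-n}$ at dense graphs $K$, and these blow up once $p - 1/2$ exceeds a constant multiple of $1/n$. We show that the theorem itself survives much longer.

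\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $n \ge 3$ and $1/2 \le p \le 1/2 + c/\sqrt{n}$. If $\A$ is an odd-cycle-intersecting family of graphs on $[n]$, then $\mu_p(\A) \le p^3$, with equality if and only if $\A$ is a triangle star.
\end{theorem}

In particular, this bound holds for triangle-intersecting families. For odd-cycle-intersecting families, only the value of $c$ can be improved.

\begin{proposition}
\label{prop:sharp}
If $1/2 + 3/\sqrt{n} \le p \le 1$, then there is an odd-cycle-intersecting family $\A$ of graphs on $[n]$ with $\mu_p(\A) \ge 1 - e^{-n}$.
\end{proposition}

To prove Theorem~\ref{thm:main}, we move the surplus edges of $G(n,p)$ into a random cut, so that the pairs outside the cut have probability exactly $1/2$. The main step is to show that this hardly changes those Fourier coefficients of a family that the argument of~\cite{EFF} uses. Together with an inequality on cut statistics from~\cite{EFF}, this shows that a large family is close to a triangle star, and an isoperimetric inequality then gives the exact result. The details are in Section~\ref{sec:proof}. In Section~\ref{sec:conc}, we prove Proposition~\ref{prop:sharp}, deduce a bound for graphs with a given number of edges, and raise some questions.

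\section{Proof of the main result}\label{sec:proof}
We start with some notation. We identify a graph with its edge set, a subset of the set $[n]^{(2)}$ of all pairs, and we write $V(K)$ for the set of non-isolated vertices of a graph $K$. We also use $\mu_p$ for the $p$-biased measure on the subsets of any finite set. A family is \emph{increasing} if it is closed under adding edges. Throughout this section,
\[p = 1/2 + \delta, \qquad 0 \le \delta \le c/\sqrt{n}, \qquad \eps = \delta/\sqrt{p(1-p)},\]
where $c$ is a sufficiently small absolute constant. The constants implied by $O(\cdot)$ are absolute and do not depend on $c$.

For $\sigma \in \{-1,1\}^n$ and a pair $e = ij$, put $s_e = -\sigma_i\sigma_j$, and let $C_\sigma = \{e : s_e = 1\}$ be the \emph{cut} of $\sigma$. A graph is bipartite if and only if it is contained in some cut. Let $\nu_\sigma$ be the law of the random graph containing each pair $e$ independently with probability $p_e = p + \delta s_e$. Thus, $p_e = 1/2+2\delta$ on the cut and $p_e = 1/2$ off it. Whenever we average over $\sigma$, we do so uniformly.

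Let $x_e$ be the indicator of the edge $e$, and set
\[\chi_e = \frac{x_e - p}{\sqrt{p(1-p)}} \quad\text{and}\quad \chi^\sigma_e = \frac{x_e - p_e}{\sqrt{p_e(1-p_e)}}.\]
The products $\chi_K = \prod_{e \in K}\chi_e$ form an orthonormal basis for $L^2(\mu_p)$, and the products $\chi^\sigma_K = \prod_{e \in K}\chi^\sigma_e$ form one for $L^2(\nu_\sigma)$. We write $\hf(K)$ and $\hf_\sigma(K)$ for the coefficients of a function $f$ in these two bases. We refer to~\cite{OD} for background.

Our first lemma is the observation underlying~\cite{EFF}. It applies to $\nu_\sigma$ because this measure is uniform off the cut.

\begin{lemma}
\label{lemma:orth}
If $f$ is the indicator of an odd-cycle-intersecting family, then for every $\sigma$ and every $J \subset C_\sigma$, we have
\[\sum_{K \,:\, K \cap C_\sigma = J} (-1)^{|K|}\hf_\sigma(K)^2 = 0.\]
\end{lemma}
\begin{proof}
Let $I = [n]^{(2)} \setminus C_\sigma$. For $y \subset I$, let $f_J(y)$ be the $\nu_\sigma$-expectation of $f\chi^\sigma_J$ conditional on $G \cap I = y$, so that $f_J = \sum_{L \subset I}\hf_\sigma(J \cup L)\chi^\sigma_L$. Two graphs whose traces on $I$ are $y$ and $I \setminus y$ have bipartite intersection, so $f_J(y)f_J(I \setminus y) = 0$ for all $y$. Now average over $y$, using $\chi^\sigma_L(I \setminus y) = (-1)^{|L|}\chi^\sigma_L(y)$.
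\end{proof}

Next, we record a standard consequence of monotonicity.

\begin{lemma}
\label{lemma:tail}
If $f$ is the indicator of an increasing family, then for every $D>0$ and every $\sigma$, both $\sum_{|K|>D}\hf_\sigma(K)^2$ and $\sum_{|K|>D}\hf(K)^2$ are at most $n/D$.
\end{lemma}
\begin{proof}
The discrete derivative of $f$ in each direction takes only the values $0$ and $1$, so $\sum_{K \ni e}\hf_\sigma(K)^2 = \sqrt{p_e(1-p_e)}\,\hf_\sigma(\{e\})$. By Cauchy--Schwarz and Parseval,
\[\sum_K |K|\hf_\sigma(K)^2 \le \sum_e \hf_\sigma(\{e\}) \le \binom{n}{2}^{1/2} \le n.\]
The same argument applies to $\mu_p$.
\end{proof}

A graph $K$ has a spanning forest with at least $|V(K)|/2$ edges, and these edges fall into $C_\sigma$ independently with probability $1/2$. Therefore,
\begin{equation}
\label{eq:few}
\P_\sigma(|K \cap C_\sigma| \le 3) \le \E_\sigma\, 2^{3-|K \cap C_\sigma|} \le 8(3/4)^{|V(K)|/2} \le 8e^{-|V(K)|/8}.
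\end{equation}

The following comparison is the heart of the proof. When $\delta$ is of order $1/\sqrt{n}$, each measure $\nu_\sigma$ is very far from $\mu_p$, so the averaging over $\sigma$ is essential. The term $K = \emptyset$ amounts to a second moment estimate of the kind familiar from the planted bisection model; see Mossel, Neeman and Sly~\cite{MNS}.

\begin{lemma}
\label{lemma:compare}
Let $D \ge n$ and suppose that $\eps^2 D \le 40^{-3}$. Then every function $f$ with $|f| \le 1$ satisfies
\[\E_\sigma \sum_{\substack{|K| \le D \\ |K \cap C_\sigma| \le 3}} \bigl(\hf_\sigma(K) - \hf(K)\bigr)^2 = O(\eps^2 D).\]
\end{lemma}
\begin{proof}
We have $\chi_e = \eps s_e + \kappa_e\chi^\sigma_e$, where $\kappa_e^2 = 1 - 3\eps^2$ on the cut and $\kappa_e^2 = 1 + \eps^2$ off it. Substituting this into $f = \sum_H \hf(H)\chi_H$ gives
\[\hf_\sigma(K) = \bigl(\hf(K) + R_\sigma(K)\bigr)\prod_{e \in K}\kappa_e, \quad\text{where}\quad R_\sigma(K) = \sum_{A}\eps^{|A|}\hf(K \cup A)\prod_{e \in A}s_e.\]
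Here and below, $A$ runs over the nonempty graphs that are edge-disjoint from $K$. Since $\prod_{e \in K}\kappa_e = 1 + O(\eps^2 D)$ for $|K| \le D$, it is enough to prove that
\begin{equation}
\label{eq:goal}
\sum_{|K| \le D}\E_\sigma\bigl[\mathbf{1}(|K \cap C_\sigma| \le 3)R_\sigma(K)^2\bigr] = O(\eps^2 D).
\end{equation}

Let $\gamma = 1/40$. Given $K$, put $U = V(K)$, $u = |U|$ and $x = \gamma u/D \le \gamma$. Split each $A$ into $A_1 = A \cap U^{(2)}$ and $A_2 = A \setminus U^{(2)}$, and let $\partial A$ be the set of vertices outside $U$ that have odd degree in $A$. Note that $\partial A$ depends only on $A_2$. We shall apply Cauchy--Schwarz with the positive weights
\[\omega(K,A) = (1-\gamma)^{u}(1-x)^{|K|}x^{|A_1|}\gamma^{2|A_2|},\]
where $0^0 = 1$. We need two properties of these weights.

The first is that for every graph $H$,
\begin{equation}
\label{eq:partition}
\sum_{K \subsetneq H}\omega(K, H \setminus K) \le 1.
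\end{equation}
To see this, group the terms according to $U = V(K)$. For a fixed $U$, the graph $A_2 = H \setminus U^{(2)}$ is fixed and covers $V(H) \setminus U$, so $\gamma^{2|A_2|} \le \gamma^{|V(H) \setminus U|}$. Also, the factors $(1-x)^{|K|}x^{|A_1|}$ sum to at most $1$ as $K$ runs over subsets of $H \cap U^{(2)}$. The left-hand side of~\eqref{eq:partition} is therefore at most $\sum_{U \subset V(H)}(1-\gamma)^{|U|}\gamma^{|V(H) \setminus U|} = 1$.

The second is that if $|K| \le D$ and $Z \subset [n] \setminus U$, then
\begin{equation}
\label{eq:class}
\sum_{A \,:\, \partial A = Z}\frac{\eps^{2|A|}}{\omega(K,A)} \le 2\gamma^{-3}\eps^2 D\, e^{u/8}.
\end{equation}
Put $\eps_0^2 = \gamma^3/D$. As $A$ is nonempty and $\eps \le \eps_0$, we have $\eps^{2|A|} \le \gamma^{-3}\eps^2 D \cdot \eps_0^{2|A|}$. It therefore suffices to bound the sum with $\eps_0$ in place of $\eps$ by $2e^{u/8}$, and we do so factor by factor. We have $(1-\gamma)^{-u} \le e^{2\gamma u}$ and $(1-x)^{-|K|} \le e^{2xD} = e^{2\gamma u}$. The sum over $A_1$ equals $1$ if $u = 0$, and otherwise
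\[\sum_{A_1}(\eps_0^2/x)^{|A_1|} \le (1 + \gamma^2/u)^{u^2/2} \le e^{\gamma u/2}.\]
For the sum over $A_2$, let $\beta = \eps_0^2/\gamma^2 \le \gamma/n$. Let $\tau_v = 1$ for $v \in U$, let $\tau_v$ be independent uniform signs for $v \notin U$, and put $S = \sum_{v \notin U}\tau_v$. The sum of $\tau_i\tau_j$ over the pairs $ij \notin U^{(2)}$ is at most $uS + S^2/2 \le u^2/2 + S^2$, so
\[\sum_{A_2 \,:\, \partial A_2 = Z}\beta^{|A_2|} = \E\Biggl[\prod_{v \in Z}\tau_v\prod_{ij \notin U^{(2)}}(1 + \beta\tau_i\tau_j)\Biggr] \le e^{\beta u^2/2}\,\E e^{\beta S^2} \le 2e^{\gamma u/2}.\]
In the last step, we used that for a standard Gaussian $\xi$,
\[\E e^{\beta S^2} = \E e^{\sqrt{2\beta}\,\xi S} \le \E e^{\beta n\xi^2} = (1 - 2\beta n)^{-1/2} \le 2.\]
The product of these four bounds is $2e^{5\gamma u} = 2e^{u/8}$, which proves~\eqref{eq:class}.

Now fix $K$ with $|K| \le D$ and condition on the restriction of $\sigma$ to $U$. This determines $K \cap C_\sigma$, and it makes $\prod_{e \in A}s_e$ equal to $\prod_{v \in \partial A}\sigma_v$ up to a fixed sign. By orthogonality, Cauchy--Schwarz and~\eqref{eq:class},
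\begin{align*}
\E\bigl[R_\sigma(K)^2 \bigm| \sigma|_U\bigr] &= \sum_Z\Biggl(\sum_{A \,:\, \partial A = Z}\pm\eps^{|A|}\hf(K \cup A)\Biggr)^2 \\
&\le 2\gamma^{-3}\eps^2 D\, e^{u/8}\sum_A\omega(K,A)\hf(K \cup A)^2.
\end{align*}
The factor $e^{u/8}$ is cancelled by~\eqref{eq:few}. Summing over $K$ and using~\eqref{eq:partition}, we find that the left-hand side of~\eqref{eq:goal} is at most $16\gamma^{-3}\eps^2 D\sum_H\hf(H)^2 \le 16\gamma^{-3}\eps^2 D$.
\end{proof}

Set $(b_0,b_1,b_2,b_3) = (1,-5/7,-1/7,3/28)$ and $b_j = 0$ for $j \ge 4$, and define
\[\lambda_K = (-1)^{|K|}\,\E_\sigma\, b_{|K \cap C_\sigma|}.\]
We take the following inequality from Ellis, Filmus and Friedgut~\cite{EFF}, where it is the key to the case $p = 1/2$.

\begin{proposition}
\label{prop:cuts}
We have $\lambda_\emptyset = 1$, and $\lambda_K \ge -1/7$ for every graph $K$. \qed
\end{proposition}

The lemmas above let us use this inequality when $p>1/2$.

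\begin{lemma}
\label{lemma:low}
Let $f$ be the indicator of an increasing odd-cycle-intersecting family $\A$ with $\mu_p(\A) \ge 1/8$, and let $d = \binom{37}{2}$. Then $\sum_{|K|>d}\hf(K)^2 = O(\sqrt{c})$.
\end{lemma}
\begin{proof}
Multiplying the identity in Lemma~\ref{lemma:orth} by $b_{|J|}$ and summing over $J$ gives $\sum_K(-1)^{|K|}b_{|K \cap C_\sigma|}\hf_\sigma(K)^2 = 0$ for every $\sigma$. Hence,
\[\sum_K\lambda_K\hf(K)^2 \le \E_\sigma\sum_{|K \cap C_\sigma| \le 3}\bigl|\hf_\sigma(K)^2 - \hf(K)^2\bigr|.\]
Take $D = n/c$, so that $\eps^2 D \le 5c$. On the right, the terms with $|K|>D$ contribute at most $2c$ by Lemma~\ref{lemma:tail}. Since $\sum_K(\hf_\sigma(K) + \hf(K))^2 \le 4$, the other terms contribute $O(\sqrt{c})$ by Cauchy--Schwarz and Lemma~\ref{lemma:compare}.

If $|K|>d$, then $|V(K)| \ge 38$, so $|\lambda_K| \le 1/14$ by~\eqref{eq:few}. Writing $\alpha = \mu_p(\A)$ and $\eta = \sum_{|K|>d}\hf(K)^2$, we deduce from Proposition~\ref{prop:cuts} and Parseval that
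\[\sum_K\lambda_K\hf(K)^2 \ge \alpha^2 - \frac{\alpha - \alpha^2}{7} + \frac{\eta}{14} = \frac{\alpha(8\alpha - 1)}{7} + \frac{\eta}{14} \ge \frac{\eta}{14}. \qedhere\]
\end{proof}

As in~\cite{EFF} and in earlier work of Friedgut~\cite{F}, we pass from low degree to few coordinates by a theorem of Kindler and Safra~\cite{KS}. We include a proof to make it clear that the constants are uniform in $p$.

\begin{proposition}
\label{prop:ks}
For every $d$, there are $m$ and $M$ such that the following holds for all $p \in [1/2,3/4]$. If $f$ is $\{0,1\}$-valued and $\sum_{|K|>d}\hf(K)^2 \le \eta$, then there is a $\{0,1\}$-valued function $g$, depending on at most $m$ coordinates, with $\mu_p(f \ne g) \le M\eta$.
\end{proposition}
\begin{proof}
By hypercontractivity (see~\cite[Chapter~10]{OD}), there is a $B = B(d)$ such that $\|h\|_4 \le B\|h\|_2$ for every polynomial $h$ of degree at most $d$ in independent $p$-biased bits. By duality, if $h$ takes values in $\{-1,0,1\}$, then its part of degree at most $d$ satisfies $\|h^{\le d}\|_2^2 \le B^2\|h\|_{4/3}^2 = B^2\|h\|_2^3$. Put $\theta = 1/(24B^4)$. We may assume that $\eta \le \theta$.

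The numbers $a_e = \sum_{K \ni e,\,|K| \le d}\hf(K)^2$ sum to at most $d$, so the set $Q = \{e : a_e \ge \theta\}$ has size at most $d/\theta$. Partition the other coordinates greedily into at most $d/\theta + 1$ blocks, on each of which the $a_e$ sum to at most $2\theta$. For a block $I$, let $w = \sum_{K \cap I \ne \emptyset}\hf(K)^2 \le 3\theta$, and let $h = f(G) - f(G')$, where $G'$ is obtained from $G$ by resampling the coordinates in $I$. Then $\|h\|_2^2 = 2w \le 1/(4B^4)$, so $\|h^{\le d}\|_2^2 \le w$. The remaining part of $h$ has squared norm at most $2\eta$, and so $w \le 2\eta$. Summing over the blocks, we see that $f$ is within squared distance $2(d/\theta + 1)\eta$ of its conditional expectation given the coordinates in $Q$. We obtain $g$ by rounding this conditional expectation.
\end{proof}

Our last tool is an isoperimetric inequality. Let $W \subset [n]$ and $\rho \in \{-1,1\}^W$, and let $\B$ be a family of subsets of $[n]^{(2)} \setminus W^{(2)}$. We write $N_\rho(\B)$ for the family of all $H \subset [n]^{(2)} \setminus W^{(2)}$ such that $G \cap H \subset C_\sigma$ for some $G \in \B$ and some $\sigma$ extending $\rho$.

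\begin{lemma}
\label{lemma:iso}
If $\B$ is increasing, then $\mu_p(N_\rho(\B)) \ge \mu_p(\B)^{3/4}$.
\end{lemma}
\begin{proof}
We begin with an estimate for cubes of dimension $k \le n$. The fourth moment of $d\mu_p/d\mu_{1-p}$ under $\mu_{1-p}$ is
\[\left(\frac{p^4}{(1-p)^3} + \frac{(1-p)^4}{p^3}\right)^k = (1 + O(\delta^2))^k \le r^4,\]
where $r = 21/20$, provided $c$ is small enough. The same holds with $p$ and $1-p$ exchanged. So by H\"older's inequality, if an event has measure $a$ under $\mu_p$ and $a'$ under $\mu_{1-p}$, then
\[a \le r(a')^{3/4} \quad\text{and}\quad 1 - a' \le r(1-a)^{3/4}.\]
We claim that any two such pairs $(a,a')$ and $(b,b')$ satisfy
\begin{equation}
\label{eq:two}
1 - (1-a')(1-b') \ge (ab)^{3/4}.
\end{equation}
Suppose that $a \le b$. If $b \le r^{-8}$, then the left-hand side is at least $b' \ge (b/r)^{4/3} \ge b^{3/2}$, which is enough. Otherwise $1 - b < 2/5$, and
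\[(1-a')(1-b') \le r^2(1-a)(1-b)^{1/2} \le \tfrac{3}{4}(1-a) \le 1 - a^{3/4},\]
which again gives~\eqref{eq:two}.

We now prove the lemma by induction on $n - |W|$, the case $W = [n]$ being trivial. Pick a vertex $v \notin W$, and let $X$ and $Y$ be the sets of pairs joining $v$ to $\rho^{-1}(1)$ and to $\rho^{-1}(-1)$ respectively. For $z \subset X \cup Y$, let $g(z)$ be the $\mu_p$-measure of the section of $\B$ at the trace $z$. This is an increasing function with mean $\mu_p(\B)$. Put $\phi(y) = g(y \cup Y)$ for $y \subset X$, and $\psi(y) = g(X \cup y)$ for $y \subset Y$.

Fix the trace $h$ of $H$ on $X \cup Y$. If we set $\sigma_v = 1$, then $Y$ lies in the cut, so $G$ may have trace $(X \setminus h) \cup Y$. If we set $\sigma_v = -1$, then $G$ may have trace $X \cup (Y \setminus h)$. By the induction hypothesis applied to $W \cup \{v\}$, the section of $N_\rho(\B)$ at $h$ has measure at least $\Phi(h)^{3/4}$, where
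\[\Phi(h) = \max\{\phi(X \setminus h), \psi(Y \setminus h)\}.\]

For $t \ge 0$, let $F(t) = \mu_p(g>t)$. Since $g(z) \le \min\{\phi(z \cap X), \psi(z \cap Y)\}$, we have $F(t) \le \mu_p(\phi>t)\mu_p(\psi>t)$. When $h$ has law $\mu_p$, the sets $X \setminus h$ and $Y \setminus h$ are independent with law $\mu_{1-p}$, so~\eqref{eq:two} gives $\mu_p(\Phi>t) \ge F(t)^{3/4}$. Consequently,
\[\mu_p(N_\rho(\B)) \ge \E\,\Phi^{3/4} \ge \int_0^1\tfrac{3}{4}t^{-1/4}F(t)^{3/4}\,dt \ge \left(\int_0^1F(t)\,dt\right)^{3/4} = \mu_p(\B)^{3/4}.\]
The third inequality holds because $F$ is non-increasing: this gives $tF(t) \le \int_0^tF$, so the integrand is at least the derivative of $(\int_0^tF)^{3/4}$.
\end{proof}

It remains to combine these pieces. Using isoperimetry to turn an approximate result into an exact one, as we do in the final step, follows Ellis, Keller and Lifshitz~\cite{EKL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
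Let $\A$ be odd-cycle-intersecting with $\mu_p(\A) \ge p^3$. We must show that $\A$ is a triangle star. The up-closure of $\A$ satisfies the same hypotheses, and every proper subfamily of a triangle star has measure less than $p^3$, so we may assume that $\A$ is increasing.

For $W \subset [n]$ and $G \subset W^{(2)}$, consider the section
\[\A_W(G) = \{H \subset [n]^{(2)} \setminus W^{(2)} : G \cup H \in \A\}.\]
Suppose that $G, G' \subset W^{(2)}$ have bipartite intersection, and choose $\rho \in \{-1,1\}^W$ whose cut contains $G \cap G'$. Then $\A_W(G')$ is disjoint from $N_\rho(\A_W(G))$, so Lemma~\ref{lemma:iso} gives
\begin{equation}
\label{eq:cross}
\mu_p(\A_W(G))^{3/4} + \mu_p(\A_W(G')) \le 1.
\end{equation}

By Lemma~\ref{lemma:low} and Proposition~\ref{prop:ks}, there is a set $W$ of at least three vertices, of size bounded by an absolute constant, and a family $\J$ of graphs on $W$, such that $\A$ differs from $\{G : G \cap W^{(2)} \in \J\}$ on a set of measure $O(\sqrt{c})$. Each graph on $W$ has probability bounded below by an absolute constant. Hence, $\mu_p(\A_W(G)) = 1 - O(\sqrt{c})$ for every $G \in \J$. It follows from~\eqref{eq:cross} that $\J$ is odd-cycle-intersecting.

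Since $|W|$ is bounded, we also have
\[\mu_{1/2}(\J) \ge \mu_p(\J) - O(c) \ge 1/8 - O(\sqrt{c}).\]
Both $\mu_{1/2}(\J)$ and $1/8$ are multiples of $2^{-|W^{(2)}|}$, so $\mu_{1/2}(\J) \ge 1/8$ when $c$ is small enough. By the case $p = 1/2$ of Theorem~\ref{thm:eff}, $\J$ is the triangle star of some triangle $T$.

Now let $W' = V(T)$ and write $\mu_p(\A_{W'}(T)) = 1 - \zeta$. By the above, $\zeta = O(\sqrt{c})$, so we may assume that $\zeta^{1/3} < 1/8$. Every proper subgraph $G$ of $T$ is bipartite, so~\eqref{eq:cross}, applied to $W'$, $G$ and $T$, gives $\mu_p(\A_{W'}(G)) \le \zeta^{4/3}$. Therefore,
\[p^3 \le \mu_p(\A) \le p^3(1-\zeta) + \zeta^{4/3}.\]
As $p^3 \ge 1/8$, this forces $\zeta = 0$. So $\A$ contains every graph that contains $T$, and no other graph.
\end{proof}

\section{Conclusion}\label{sec:conc}
The range in Theorem~\ref{thm:main} cannot be widened by more than a constant factor. The construction is in the spirit of that of Keller and Lifshitz~\cite{KL}, who also use graphs of density above $1/2$ on every member of a suitable collection of sets of pairs.

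\begin{proof}[Proof of Proposition~\ref{prop:sharp}.]
Let $\A$ consist of the graphs that, for every $\sigma$, contain more than half of the pairs outside $C_\sigma$. Any two such graphs share an edge outside every cut, so $\A$ is odd-cycle-intersecting. The hypothesis forces $n \ge 36$, so there are at least $n(n-2)/4 \ge n^2/8$ pairs outside each cut. By Hoeffding's inequality and a union bound,
\[1 - \mu_p(\A) \le 2^n\exp\left(-2 \cdot \frac{9}{n} \cdot \frac{n^2}{8}\right) \le e^{-n}. \qedhere\]
\end{proof}

Theorem~\ref{thm:main} also applies to graphs with a prescribed number $k$ of edges. Write $N = \binom{n}{2}$. Theorem~\ref{thm:eff} gives the following bound when $k/N$ stays a little below $1/2$. We can now include the middle layer $k = \lfloor N/2 \rfloor$, and order $n^{3/2}$ layers above it.

\begin{corollary}
If $k \le N/2 + cn^{3/2}/4$, then every odd-cycle-intersecting family of $k$-edge graphs on $[n]$ has at most $((k/N)^3 + o(1))\binom{N}{k}$ members as $n \to \infty$.
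\end{corollary}
\begin{proof}
Let $p = k/N + n^{-3/4}$, which is at most $1/2 + c/\sqrt{n}$ for large $n$. With probability $1 - o(1)$, the graph $G(n,p)$ has at least $k$ edges, and in this case a random $k$-edge subgraph of it is uniform among all $k$-edge graphs. So if $\A$ is our family, then its up-closure has $\mu_p$-measure at least $(1 - o(1))|\A|/\binom{N}{k}$. This measure is at most $p^3$ by Theorems~\ref{thm:eff} and~\ref{thm:main}.
\end{proof}

The family in Proposition~\ref{prop:sharp} is not triangle-intersecting, so our sharpness statement concerns odd cycles only. Even there, we do not know what happens between the constants $c$ and $3$.

\begin{problem}
Let $M(n,p)$ be the largest $\mu_p$-measure of an odd-cycle-intersecting family of graphs on $[n]$. Is there a constant $c^*$ such that $M(n, 1/2 + t/\sqrt{n})$ tends to $1/8$ for $0 \le t < c^*$, and to $1$ for $t > c^*$?
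\end{problem}

Lastly, Berger and Zhao~\cite{BZ} have extended the method of~\cite{EFF} to $K_4$-intersecting families, using random $3$-colourings in place of random cuts. It would be interesting to know whether their bound also persists up to $p = 1/2 + \Omega(1/\sqrt{n})$.

\end{document}
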